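\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remarkth}[definition]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\id}{\mathfrak{i}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Hamiltonian discretizations of the 3D Euler equations]{Non-existence of Hamiltonian discretizations of the three-dimensional Euler equations}
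\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Euler equations, Zeitlin model, nonholonomic systems, Hamiltonization, linear almost Poisson structure, graded Lie algebras}

\subjclass[2020]{37J60, 37K65, 65P10, 17B70, 76B99}

\begin{abstract}
A Fourier truncation of an ideal fluid is a nonholonomic system, whose bracket is unimodular but violates the Jacobi identity. In dimension two, Zeitlin's model restores the identity. We show that no model of this kind exists in dimension three. A consistent translation-invariant discretization of the Euler equations on the three-torus cannot, at high resolution, be Hamiltonian near the state of rest for any translation-invariant Poisson structure, even after a change of time. Neither the bracket nor the Hamiltonian is assumed to converge. We also prove that the Lie algebra of divergence-free vector fields in dimension at least three, and that of all vector fields in any dimension, admit no translation-invariant approximation by finite-dimensional Lie algebras with boundedly many unknowns per wave vector.
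\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Poisson structure is a strong constraint on the long-time behavior of a system of differential equations. It confines the motion to symplectic leaves and is the source of Casimir functions and of the energy-Casimir stability method. The Euler equations of an ideal fluid on $\T^3=\mathbb{R}^3/2\pi\Z^3$,
\begin{equation}\label{E:Euler}
\partial_tu=P(u\times\curl u),\qquad \operatorname{div}u=0,
\end{equation}
where $P$ is the Leray projector, are Hamiltonian for the Lie--Poisson structure of the algebra of divergence-free vector fields \cite{AK}. The usual finite-dimensional approximations of this structure violate the Jacobi identity. In two dimensions Zeitlin \cite{Ze} found approximations that satisfy it. Whether this can be done in three dimensions is a long-standing question, and the present paper answers it in the negative for translation-invariant models on the torus.

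\medskip
{\bf Discrete fluids and the zero section}

We first describe the argument informally. A discretization of \eqref{E:Euler} is a vector field
\[
X(u)=\tfrac12B(u,u)+O(|u|^3)
\]
on a finite-dimensional space of Fourier modes. It commutes with the translations of a grid, and its low-mode coefficients are close to those of \eqref{E:Euler}. We ask if $X$ is Hamiltonian for some Poisson tensor $\Pi$ and some function $H$. This is a nonlinear system of partial differential equations for two unknowns on a space of very large dimension.

Our starting point is the method that Fedorov, Garc\'{\i}a-Naranjo and Marrero \cite[Section 3.2]{FGM} devised for invariant volumes of nonholonomic systems. They differentiate Liouville's equation along the zero section. Since the flow is quadratic in the momenta, the unknown density is replaced by its leading Taylor coefficient, and what is left is a condition on the structure constants of a linear bracket, namely unimodularity. We treat the unknown pair $(\Pi,H)$ in the same way. What is left in our case is a finite-dimensional Lie algebra, graded by wave vectors, whose Euler equation has the quadratic part $B$.

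The obstruction of \cite{FGM} is the trace of the operators $\ad_x$. For fluids without mean flow it vanishes by symmetry. We find a different one in the spectrum of the products $\ad_y\ad_x$. If $a\cdot k=0$, then the commutator of vector fields satisfies
\begin{equation}\label{E:square}
\big[ae^{-ik\cdot x},[ae^{ik\cdot x},be^{il\cdot x}]\big]=-(a\cdot l)^2\,be^{il\cdot x}.
\end{equation}
In dimension three the wave vector $k$ carries two polarizations $a,a'$. The pairs of eigenvalues $-(a\cdot l)^2$, $-(a'\cdot l)^2$ then fill a Zariski dense subset of the plane as $l$ varies. We prove that, in the finite-dimensional Lie algebras to which the problem reduces, the corresponding pairs lie on a curve of bounded degree.

\medskip
{\bf Finite-dimensional models in hydrodynamics}

Lee \cite{Lee} observed that Fourier truncations of \eqref{E:Euler} preserve volume. Their failure to inherit the Jacobi identity, and the same difficulty for other Eulerian schemes, are discussed in \cite{Mo}. The variational schemes of Pavlov et al.\ \cite{Pa} replace the diffeomorphism group by a matrix group, at the price of a nonholonomic constraint.

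Zeitlin's model rests on the approximation of area-preserving vector fields by $\mathfrak{su}(N)$ \cite{Ho,FFZ,BHSS}. It is now a practical tool for long-time simulation \cite{McL,MV}. To our knowledge, the furthest it has been carried towards three dimensions is the model of Modin and Preston \cite{MP} for axisymmetric flows on $S^3$.

The closest negative result that we know is due to Lecomte and Roger \cite{LR}. They showed that in dimension at least three the algebra of divergence-free fields is rigid under formal deformations of the local kind that produces the Moyal bracket in dimension two. This rules out the obvious imitation of Zeitlin's construction. However, a sequence of finite-dimensional algebras need not come from a formal deformation. Moreover, the dynamics does not determine the bracket. Nonholonomic mechanics offers systems whose natural bracket is not Poisson but which become Hamiltonian after a change of bracket and of time \cite{BG,GM}. Even the truncated Burgers equation is Hamiltonian, for a constant bracket and a cubic Hamiltonian \cite{AKM}. A negative answer has to exclude all these possibilities.

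\medskip
{\bf Contributions and outline of the paper}

Section \ref{S:Disc} defines discretizations and their Hamiltonization. Section \ref{S:Zero} carries out the reduction to the zero section. The spectral obstruction is derived in section \ref{S:Lie} and applied to the dynamics in section \ref{S:Main}. Section \ref{S:Ex} treats examples, and the Appendix contains the computations with triads of Fourier modes. The results are the following.
\begin{enumerate}
\item[(i)] In any discretization of \eqref{E:Euler} in the sense of Definition \ref{D:disc}, only finitely many members are Hamiltonizable (Theorem \ref{T:Main}). The Poisson structure may be nonlinear and of any rank, and it need not be related to the Lie--Poisson structure. This is our main result.
\item[(ii)] A graded Lie algebra that contains the divergence-free fields on $\T^3$, or the vector fields on the circle, is not approximable by finite-dimensional Lie algebras in the sense of Definition \ref{D:approx} (Theorem \ref{T:Algebra}). This covers magnetohydrodynamics in dimension three and compressible fluids in every dimension.
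\item[(iii)] All sufficiently large Galerkin truncations of \eqref{E:Euler} preserve volume and are not Hamiltonizable (Corollary \ref{C:Galerkin}).
\end{enumerate}

\section{Discretizations and Hamiltonization}\label{S:Disc}

For $k\in\Z^3\setminus\{0\}$ let $V_k=\{a\in\C^3:a\cdot k=0\}$, where the dot product is complex bilinear. We identify $a\in V_k$ with the field $ae^{ik\cdot x}$, so that $\curl a=ik\times a$. Equation \eqref{E:Euler} reads $\partial_tu=\frac12B(u,u)$, where
\[
B:V_k\times V_l\to V_{k+l},\qquad B(a,b)=P(a\times\curl b+b\times\curl a).
\]

Let $G$ be a closed subgroup of $\T^d$. Each $k\in\Z^d$ defines a character of $G$, and all characters arise in this way. If $W$ is a representation of $G$, we denote by $W_k$ the corresponding weight space of its complexification. Finite groups $G$ describe schemes on periodic grids, and $G=\T^d$ describes spectral methods.

\begin{definition}\label{D:disc}
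A {\em discretization} of \eqref{E:Euler} is a sequence $(G_N,W_N,X_N)$, where $G_N$ is a closed subgroup of $\T^3$, $W_N$ is a finite-dimensional real representation of $G_N$, and
\[
X_N(u)=\tfrac12B_N(u,u)+O(|u|^3),\qquad B_N\ \text{symmetric and bilinear},
\]
is a smooth $G_N$-invariant vector field near $0\in W_N$, such that:
\begin{enumerate}
\item[{\bf D1.}] The weight spaces of all the $W_N$ have dimension at most a constant $c$.
\item[{\bf D2.}] For each $k\ne0$ and all large $N$, the character $k$ is non-trivial on $G_N$ and $W_{N,k}$ is identified with $V_k$, compatibly with complex conjugation.
\item[{\bf D3.}] If $k$, $l$ and $k+l$ are non-zero, then $B_N:V_k\times V_l\to V_{k+l}$ converges to $B$.
\end{enumerate}
\end{definition}

Condition {\bf D1} bounds the number of unknowns per cell, {\bf D2} says that the unknowns at a fixed wave vector are those of the velocity, and {\bf D3} is consistency. No rate of convergence is required. The interactions of the modes near the cutoff are arbitrary.

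\begin{definition}\label{D:Ham}
We call $X_N$ {\em Hamiltonizable} if on a neighborhood of $0$ there exist a smooth $G_N$-invariant Poisson tensor $\Pi$ and smooth functions $H$, $f$ such that
\begin{equation}\label{E:Ham}
fX_N=\Pi(\,\cdot\,,dH),\qquad dH(0)=0,\qquad f(0)\neq0.
\end{equation}
\end{definition}

The function $f$ is a time reparametrization. Averaging \eqref{E:Ham} over $G_N$, we may assume that $H$ and $f$ are invariant. If there is no mean flow, that is, if $W_{N,0}=0$, the averaged $H$ satisfies $dH(0)=0$ automatically.

We fix some terminology. A {\em triad} is a triple of non-collinear wave vectors with sum zero. It is {\em scalene} if the three lengths are distinct. A pair $k,l$ is {\em admissible} if $k$ and $l$ are non-collinear and $|k|\ne|l|$. By Lemma \ref{L:coord}, $B(V_k,V_l)$ then spans $V_{k+l}$. This is an open condition, so it also holds for $B_N$ when $N$ is large.

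We shall pass to subsequences without changing notation. By a diagonal argument, countably many sequences of subspaces of fixed finite-dimensional spaces can be made to have eventually constant dimension and to converge.

\section{Poisson structures and the zero section}\label{S:Zero}

Let $\g$ be a Lie algebra and $A:\g^*\to\g$ a symmetric linear map, possibly degenerate. The {\em Euler field} of $(\g,A)$ is the vector field $X$ on $\g^*$ defined by
\begin{equation}\label{E:EulerField}
\langle X(u),\xi\rangle=\langle u,[\xi,Au]\rangle,\qquad \xi\in\g.
\end{equation}
If $\id$ is an ideal, then $X$ is tangent to the annihilator $(\g/\id)^*$ of $\id$, and restricts there to an Euler field of $\g/\id$.

The following proposition plays for Poisson tensors the role that the main theorem of \cite{FGM} plays for volumes.

\begin{proposition}\label{P:zero}
Suppose that a discretization has infinitely many Hamiltonizable members. Then there is a discretization in which $W_N=\g_N^*$, the group $G_N$ acts on the real Lie algebra $\g_N$ by automorphisms, and $X_N$ is the Euler field of an equivariant map $A_N$.
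\end{proposition}

\begin{proof}
Keep only the Hamiltonizable members. Take $H$ invariant and rescale it so that $f(0)=1$. Omitting $N$ from the new objects, expand
\[
\Pi(u)=\Pi_0+\Pi_1(u)+O(|u|^2),\qquad dH(u)=Au+Q(u)+O(|u|^3),
\]
with $\Pi_1$ linear and $Q$ quadratic. The terms of order one and two in \eqref{E:Ham} give, for $\xi\in W_N^*$,
\begin{equation}\label{E:orders}
\Pi_0(\xi,Au)=0,\qquad \tfrac12\langle B_N(u,u),\xi\rangle=\Pi_1(u)(\xi,Au)+\Pi_0(\xi,Q(u)).
\end{equation}

The kernel of a Poisson tensor at a point is a Lie algebra \cite{We}. In our notation, $\g=\ker\Pi_0\subset W_N^*$ has the bracket $\langle u,[\xi,\eta]\rangle=\Pi_1(u)(\xi,\eta)$, and $G_N$ acts on it by automorphisms. By the first equation in \eqref{E:orders}, $A$ takes values in $\g$. Being symmetric, it descends to $\g^*=W_N/\operatorname{im}\Pi_0$. The second equation, restricted to $\xi\in\g$, says that $\frac12B_N(u,u)$ projects onto the Euler field of $(\g,A)$.

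It remains to see that the quotient has not removed any low modes. The Hamiltonian field $fX_N$ preserves $\Pi$, and the linear terms of this identity are
\[
(L_u\otimes1+1\otimes L_u)\Pi_0=0,\qquad L_u=B_N(u,\cdot).
\]
Fix $k\ne0$ and a triad that contains it. Our identity includes a finite linear system for the components of $\Pi_0$ at the six wave vectors of this triad and its opposite. With $B$ in place of $B_N$, the system has only the zero solution by Lemma \ref{L:bivector}. The same is therefore true for large $N$. Hence $\operatorname{im}\Pi_0$ has no component of weight $k$ for large $N$, and the quotients satisfy {\bf D1}--{\bf D3}.
\end{proof}

\begin{remark}
As in \cite{FGM}, regularity at the zero section is essential. Let $X$ be an invariant homogeneous quadratic field that conserves an invariant positive quadratic form $E$, and let $Z$ be the radial vector field. Since $[Z,X]=X$, the bivector $\Pi=X\wedge Z$ is Poisson, and $\Pi(\cdot,dE)=2EX$. This is Hojman's rank two construction, see \cite{BBM}. It applies to every such $X$, and its multiplier $2E$ vanishes only at the origin. So the condition $f(0)\neq0$ cannot be omitted.
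\end{remark}

\section{Lie algebras with translation symmetry}\label{S:Lie}

In this section Lie algebras are complex.

\subsection{A spectral obstruction}

Let a closed subgroup $G\subset\T^d$ act continuously by automorphisms on a finite-dimensional Lie algebra $\s$. We call $\s$ {\em $G$-simple} if it is semisimple and $G$ permutes its simple ideals transitively. The resulting gradings have a detailed classification \cite{EK}, but the following estimate can be proved directly.

\begin{proposition}\label{P:curve}
Given $c$ and $d$, there is an integer $\nu$ such that the following holds for every $G$-simple algebra $\s$ whose weight spaces have dimension at most $c$.
\begin{enumerate}
\item[(i)] Let $x,x'\in\s_k$ and $y,y'\in\s_{-k}$, and put $T=\ad_y\ad_x$, $T'=\ad_{y'}\ad_{x'}$. There is a polynomial $R\neq0$ of degree at most $\nu$ with this property: each $\s_l$ has a flag of subspaces invariant under $T$ and $T'$, such that $R(\mu,\mu')=0$ whenever $\mu$ and $\mu'$ are eigenvalues of $T$ and $T'$ on the same successive quotient.
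\item[(ii)] If $d=1$ and $x\in\s_0$, then $\ad_x$ has at most $\nu$ distinct eigenvalues.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\s^1$ be a simple ideal and $G^1$ its stabilizer. The projection $\s\to\s^1$ is a homomorphism of Lie algebras. It maps $\s_l$ isomorphically onto $\s^1_l$, with inverse $v\mapsto\sum_{g\in G/G^1}l(g)^{-1}gv$. So we may assume that $\s$ is simple. If $\dim\s$ is bounded in terms of $c$ and $d$, then (ii) is clear, and (i) holds with $R$ the characteristic polynomial of $T$.

We may thus suppose that $\dim\s>248$. Then $\s$ is $\mathfrak{sl}(F)$, $\mathfrak{so}(F)$ or $\mathfrak{sp}(F)$, with $\dim F\ne8$. The automorphisms of the last two are the conjugations by $O(F)$ and $Sp(F)$, and for the first the conjugations form a subgroup of index two \cite[Chapter IX]{Ja}. Let $G'=\{g^4:g\in G\}$. It has index at most $4^d$ in $G$, so its fixed subalgebra has dimension at most $4^dc$.

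Suppose that $\s$ is orthogonal or symplectic. The lifts $\tilde g$ of the elements of $G$ to the isometry group of $F$ are semisimple and commute up to sign. Hence the $\tilde g^2$ commute. Decompose $F$ into their joint eigenspaces $F_\chi$. The bilinear form pairs $F_\chi$ with $F_{\chi^{-1}}$, and the $\tilde g^4$ act trivially on the sum $F^0$ of the $F_\chi$ with $\chi=\chi^{-1}$. So $G'$ fixes the orthogonal or symplectic algebra of $F^0$, together with one $\mathfrak{gl}(F_\chi)$ for each remaining pair $\{\chi,\chi^{-1}\}$. This subalgebra has the same rank as $\s$. Therefore the rank of $\s$ is at most $4^dc$, and $\dim\s$ is bounded.

It remains to consider $\s=\mathfrak{sl}(F)$. Then $G'$ acts by conjugations on $\mathcal A=\operatorname{End}F$, and its fixed algebra has dimension at most $m=4^dc+1$. If $d=1$, then $G'$ is topologically cyclic. Since the centralizer of a matrix has dimension at least $\dim F$, we get $\dim F\le m$. This completes the proof of (ii).

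To finish (i), let $K\subset G'$ be the kernel of the character $k$, and let $\mathcal B$ be the subalgebra of $\mathcal A$ fixed by $K$. It contains $x,x',y,y'$. It is semisimple, because the compact group $K$ acts by conjugations that are unitary for some Hermitian product. The group $G'/K\subset U(1)$ has a topological generator $\sigma$, which permutes the simple factors of $\mathcal B$. Consider an orbit of $p$ factors isomorphic to the algebra of $e\times e$ matrices. The $\sigma$-fixed elements in their sum correspond to the elements of one factor fixed by the inner automorphism $\sigma^p$. They form a space of dimension at least $e$. Hence there are at most $m$ orbits, and $e\le m$ for each of them.

Choose an irreducible representation of $\mathcal B$ in each orbit, and let $x_i,x_i',y_i,y_i'$ be the matrices of our four elements in the $i$-th one. Since $\sigma$ multiplies $x,x'$ by $k(\sigma)$ and $y,y'$ by $k(\sigma)^{-1}$, every irreducible representation sends the four elements to
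\[
zx_i,\quad zx_i',\quad z^{-1}y_i,\quad z^{-1}y_i'
\]
for some $i$ and some $z\in\C^*$.

Decompose $F$ into irreducible $\mathcal B$-modules. Then $\mathcal A$ is a direct sum of blocks, each consisting of the linear maps from a summand of type $(i,z)$ to a summand of type $(j,z')$. On such a block $T$ acts as
\[
T_{ij}(\zeta)\phi=y_jx_j\phi-\zeta\,x_j\phi y_i-\zeta^{-1}y_j\phi x_i+\phi x_iy_i,\qquad \zeta=z'/z.
\]
The operator $T'$ acts by the analogous formula $T'_{ij}(\zeta)$, with the same $\zeta$.

The matrices $T_{ij}(\zeta)\otimes1$ and $1\otimes T'_{ij}(\zeta)$ commute and have size at most $m^4$. Their $(D+1)(D+2)/2$ monomials of degree at most $D$ are matrix Laurent polynomials in $\zeta$, and lie in a space of dimension at most $(2D+1)m^8$. For $D=4m^8$ they are linearly dependent over $\C$. This gives a polynomial $R_{ij}\ne0$ of degree at most $D$ that vanishes at $(\mu,\mu')$ whenever $\mu$ and $\mu'$ are eigenvalues of $T_{ij}(\zeta)$ and $T_{ij}'(\zeta)$ for one and the same $\zeta$. Let $R=\prod_{i,j}R_{ij}$.

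Finally, order the blocks and intersect $\s_l$ with their partial sums. Each successive quotient of this flag embeds in a block, compatibly with $T$ and $T'$. This proves (i).
\end{proof}

Because the degree is bounded, the obstruction passes to limits.

\begin{corollary}\label{C:curve}
Let $\s_N$ be $G_N$-simple, with $G_N\subset\T^d$ and weight spaces of dimension at most $c$. Let $T_N,T_N'$ be formed as in Proposition \ref{P:curve}. Suppose that for every $l$ in a set $\mathcal L\subset\Z^d$ the matrices of $T_N$ and $T_N'$ on $\s_{N,l}$ converge in suitable bases, and that the limits have a common eigenvector with eigenvalues $\mu(l)$ and $\mu'(l)$. Then the points $(\mu(l),\mu'(l))$, $l\in\mathcal L$, lie on an algebraic curve in $\C^2$.
\end{corollary}

\begin{proof}
After normalization and passage to a subsequence, the polynomials $R_N$ converge to some $R\neq0$, and the flags in each $\s_{N,l}$ converge. The limit flag is invariant under the limit operators. The common eigenvector gives a non-zero element of one of its successive quotients. Hence $\mu(l)$ and $\mu'(l)$ are limits of eigenvalues of $T_N$ and $T_N'$ on a common quotient, and $R(\mu(l),\mu'(l))=0$.
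\end{proof}

\subsection{Approximation of Lie algebras of vector fields}

Let $\fa=\bigoplus_{k\ne0}V_k$ be the algebra of divergence-free trigonometric fields on $\T^3$ with zero mean. For $a\in V_k$ and $b\in V_l$ its bracket is
\begin{equation}\label{E:bracket}
[a,b]=i\big((a\cdot l)\,b-(b\cdot k)\,a\big)\in V_{k+l},
\end{equation}
which vanishes if $k+l=0$.

\begin{lemma}\label{L:svect}
\begin{enumerate}
\item[(i)] The only graded ideals of $\fa$ are $0$ and $\fa$.
\item[(ii)] Let $a,a'$ be a basis of $V_k=V_{-k}$. Form $T$ from $a\in V_k$, $a\in V_{-k}$, and $T'$ in the same way from $a'$. On $V_l$ these operators are the scalars $-(a\cdot l)^2$ and $-(a'\cdot l)^2$. If $l$ runs over all but finitely many points of a lattice of rank three, these pairs lie on no algebraic curve.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that a graded ideal contains $0\ne a\in V_k$, and let $a\cdot l\ne0$. If $[a,b]=0$ with $b\in V_l$, the product of \eqref{E:bracket} with $l$ gives $b\cdot k=0$, and then $b=0$. So the ideal contains $V_{k+l}$. In other words, it contains every $V_m$ with $a\cdot m\ne0$. Given $m'\ne0$, choose such an $m$ not collinear with $m'$, and repeat the argument with an element $a''\in V_m$ for which $a''\cdot m'\ne0$.

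(ii) Applying \eqref{E:bracket} twice gives \eqref{E:square}. The map $l\mapsto(a\cdot l,a'\cdot l)$ sends $\C^3$ onto $\C^2$. The equation of a curve would thus give a non-zero polynomial in $l$ that vanishes at all but finitely many points of the lattice, which is impossible.
\end{proof}

\begin{definition}\label{D:approx}
A Lie algebra $\fb=\bigoplus_{k\in\Z^d}\fb_k$, graded by $\Z^d$, is {\em approximable} if there are finite-dimensional Lie algebras $\g_N$, on which closed subgroups $G_N\subset\T^d$ act by automorphisms with weight spaces of bounded dimension, such that: for each $k$ and all large $N$ the space $\g_{N,k}$ is identified with $\fb_k$, and for all $k,l$ the brackets $\fb_k\times\fb_l\to\fb_{k+l}$ of $\g_N$ converge to that of $\fb$.
\end{definition}

\begin{theorem}\label{T:Algebra}
Suppose that $\fb$ contains as a graded subalgebra either $\fa$, with degrees in $\Z^3\times\{0\}$, or the Witt algebra spanned by the fields $e^{ijx_1}\partial/\partial x_1$, $j\in\Z$, with degrees in $\Z\times\{0\}$. Then $\fb$ is not approximable.
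\end{theorem}

\begin{proof}
Suppose that it is, and denote the subalgebra by $\mathfrak w$. In both cases $\mathfrak w$ is non-abelian and has no graded ideals other than $0$ and itself. In the Witt case we keep only the weight spaces of $\fb$ and $\g_N$ with weights in $\Z\times\{0\}$, and so assume that $d=1$.

Choose a maximal chain of $G_N$-invariant ideals in $\g_N$, and fix $k_0$ with $\mathfrak w_{k_0}\ne0$. The components of weight $k_0$ of the chain form a flag in $\fb_{k_0}$, and we may assume that these flags converge. Consider the step at which the limit flag first meets $\mathfrak w_{k_0}$ non-trivially. It is produced by consecutive members $\id_N\subset\id_N'$ of the chain. We may assume that all their components converge, to those of graded ideals $\id\subset\id'$ of $\fb$. By our choice, $\id\cap\mathfrak w\ne\mathfrak w$ and $\id'\cap\mathfrak w\neq0$. Therefore $\id\cap\mathfrak w=0$ and $\mathfrak w\subset\id'$.

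In suitable bases the brackets of $\s_N=\id_N'/\id_N$ converge to those of $\id'/\id$, which contains $\mathfrak w$. So for large $N$ the algebra $\s_N$ is a non-abelian minimal invariant ideal of $\g_N/\id_N$. Its derived algebra and its radical are invariant ideals of $\g_N/\id_N$. Hence it is perfect, and then semisimple. The sum of an orbit of its simple ideals is again an invariant ideal, so $\s_N$ is $G_N$-simple.

If $\mathfrak w=\fa$, Corollary \ref{C:curve} contradicts Lemma \ref{L:svect}(ii). In the Witt case take $x_N\in\s_{N,0}$ converging to $\partial/\partial x_1$. For each $j\in\Z$, some eigenvalue of $\ad_{x_N}$ converges to $ij$. This contradicts Proposition \ref{P:curve}(ii).
\end{proof}

\section{Hamiltonization of discrete fluids}\label{S:Main}

Theorem \ref{T:Algebra} does not yet settle the dynamical problem, since the brackets supplied by Proposition \ref{P:zero} need not converge. We now show that a rescaled simple piece of them converges on enough modes for the obstruction to apply.

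\begin{theorem}\label{T:Main}
Let $(G_N,W_N,X_N)$ be a discretization of the Euler equations on $\T^3$. Then $X_N$ is Hamiltonizable for at most finitely many $N$.
\end{theorem}

\begin{proof}
Suppose the contrary. By Proposition \ref{P:zero} we may assume that $X_N$ is the Euler field of $(\g_N,A_N)$. We extend everything by complex linearity. The space $\g_{N,k}$ is dual to $V_{-k}$, and we identify it with $V_k$ by the dot product. Polarizing \eqref{E:EulerField} gives
\begin{equation}\label{E:polar}
\langle B_N(u,v),\xi\rangle=\langle u,[\xi,A_Nv]\rangle+\langle v,[\xi,A_Nu]\rangle.
\end{equation}

\smallskip
{\bf Step 1. Reduction to a reductive algebra.}
Let $\n_N=[\g_N,\mathfrak r_N]$, where $\mathfrak r_N$ is the radical. This is a nilpotent ideal, defined over $\mathbb R$ and invariant under automorphisms, and $\g_N/\n_N$ is reductive. Let $U_N=(\g_N/\n_N)^*$ be its annihilator.

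Fix a scalene triad $k_1,k_2,k_3$. We claim that for large $N$ the three spaces $U_{N,k_j}$ are not all zero. Otherwise, by conjugation, the six spaces $\g_{N,\pm k_j}$ lie in $\n_N$. Take the last term of the lower central series of $\n_N$ that meets one of them non-trivially. After relabeling, it contains some $0\ne\xi\in\g_{N,k_3}$. For $u\in V_{k_1}$ and $v\in V_{k_2}$, the brackets $[\xi,A_Nv]$ and $[\xi,A_Nu]$ belong to the next term and have weights $-k_1$ and $-k_2$. So they vanish. By \eqref{E:polar}, $\xi$ annihilates $B_N(V_{k_1},V_{k_2})$. This set spans $V_{-k_3}$, a contradiction.

We may assume that $U_{N,k}\to U_k$ for all $k\ne0$. Since $X_N$ is tangent to $U_N$, the spaces $U_k$ satisfy the hypotheses of Lemma \ref{L:subspace}. That lemma provides a lattice $\Lambda\subset\Z^3$ of rank three such that $U_k=V_k$ for all $k\in\Lambda\setminus\{0\}$. Hence $U_{N,k}=V_k$ for each such $k$ and large $N$. From now on we replace $\g_N$ by $\g_N/\n_N$ and use only wave vectors in $\Lambda\setminus\{0\}$.

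\smallskip
{\bf Step 2. Reduction to a $G_N$-simple algebra.}
The complexification of $\g_N$ is now the direct sum of its center and of $G_N$-simple ideals $\s^{(i)}$. By \eqref{E:polar} the center annihilates the values of $B_N$. Every $k$ is the sum of an admissible pair in $\Lambda$, so the center has no component of weight $k$ for large $N$.

Let $C_i:\g_N^*\to\s^{(i)}$ be restriction to $\s^{(i)}$ followed by the inverse of its Killing form. Then $\langle u,[\xi,C_iu]\rangle=0$ for all $u$ and $\xi$. The quadratic forms defined by the $C_i$ and by $A_N$ are invariant first integrals of $X_N$.

Let $S$ be one of the finite sets $S_j$ of Lemma \ref{L:quadratic}. The restrictions of these integrals to the modes in $S$ solve the linear system \eqref{E:quadratic} with $B_N$ in place of $B$. By that lemma, for large $N$ the solution space of this system has dimension at most two. The non-zero restrictions of the $C_i$ are linearly independent. The restriction of $A_N$ is not in their span, since otherwise \eqref{E:polar} would make $B_N$ vanish on all pairs of modes in $S$. It follows that exactly one of the ideals has a weight in $S$.

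Call this ideal $\s_N$, and let $C_N$ be the corresponding map. Since the sets $S_j$ increase, the ideal is the same for each $j$ once $N$ is large. We restrict $X_N$ to $\s_N^*$, where it is again an Euler field, and keep the name $A_N$. We have $\s_{N,k}=V_k$ for each $k$ and large $N$.

The solution space above is the plane spanned by the restrictions of $A_N$ and $C_N$. It must converge to the plane spanned by the energy and the helicity. Choose a basis $E_N,K_N$ of the span of $A_N,C_N$ such that
\begin{equation}\label{E:pencil}
E_N\to\mathrm{Id},\qquad K_N\to\curl
\end{equation}
on the modes in $S_1$. Restriction from $S_j$ to $S_1$ is an isomorphism between the limit planes, so \eqref{E:pencil} holds on every $V_k$.

\smallskip
{\bf Step 3. Convergence of the rescaled brackets.}
Let $\kappa$ be the Killing form of $\s_N$. The trilinear form $\tau(\xi,\eta,\zeta)=\kappa([\xi,\eta],\zeta)$ is alternating, and $\langle u,[\xi,\eta]\rangle=\tau(\xi,\eta,C_Nu)$. Consequently
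\[
\langle X_N(u),\xi\rangle=\tau(\xi,A_Nu,C_Nu)=\Theta_N(\xi,E_Nu,K_Nu),
\]
where $\Theta_N$ is a non-zero multiple of $\tau$. This is a discrete version of the Nambu form of \eqref{E:Euler} given in \cite{NB}. In the continuum, $\Theta(\xi,\eta,\zeta)=\xi\cdot(\eta\times\zeta)$.

Let $k_1+k_2+k_3=0$ with $|k_1|\ne|k_2|$, and let $u_j\in V_{k_j}$. Polarization gives
\[
B_N(u_1,u_2)\cdot u_3=\Theta_N(E_Nu_1,K_Nu_2,u_3)-\Theta_N(K_Nu_1,E_Nu_2,u_3).
\]
The right-hand side is the image of $\Theta_N$ under a linear operator on the trilinear forms on $V_{k_1}\times V_{k_2}\times V_{k_3}$. By \eqref{E:pencil} these operators converge. In bases of eigenvectors of $\curl$ the limit is diagonal, with entries $\pm|k_2|\pm|k_1|$, so it is invertible. Together with {\bf D3}, this shows that $\Theta_N\to\Theta$ on these three spaces.

Write $C_N$ as a multiple of $\alpha_NE_N+\beta_NK_N$, with $|\alpha_N|+|\beta_N|=1$. We may assume that $(\alpha_N,\beta_N)\to(\alpha,\beta)$. Multiply the bracket of $\s_N$ by a non-zero constant so that
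\[
\langle u,[\xi,\eta]\rangle=\Theta_N\big(\xi,\eta,(\alpha_NE_N+\beta_NK_N)u\big).
\]
The algebra remains $G_N$-simple. On $V_k\times V_l$ with $|k|\ne|l|$, its bracket converges to
\begin{equation}\label{E:limit}
[\xi,\eta]_\infty=(\alpha+\beta\curl)\,P(\xi\times\eta).
\end{equation}

\smallskip
{\bf Step 4. The Jacobi identity forces $\alpha=0$.}
Take non-collinear $k,l\in\Lambda$ with $|l|>5|k|$ and $|l+k|\ne|l+2k|$. Let $n$ be a unit normal to their plane and $\Delta=n\cdot(k\times l)$. Put
\[
\xi_j=n\in V_{jk}\quad(j=1,2),\qquad \eta=n\times l\in V_l.
\]
All the brackets in the Jacobi identity for $\xi_1,\xi_2,\eta$ converge, and $[\xi_1,\xi_2]_\infty=0$. Hence
\begin{equation}\label{E:Jacobi}
[\xi_2,[\xi_1,\eta]_\infty]_\infty=[\xi_1,[\xi_2,\eta]_\infty]_\infty.
\end{equation}
Let $m=l+jk$ and $p=l+3k$. Then $\xi_j\times\eta=-l$, whose projection onto $V_m$ is $-j\Delta|m|^{-2}\,n\times m$. The curl of this vector is parallel to $n$. Therefore
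\[
\xi_{3-j}\times[\xi_j,\eta]_\infty=\alpha j\Delta|m|^{-2}\,m.
\]
The projection of $m$ onto $V_p$ is $(3-j)\Delta|p|^{-2}\,n\times p$, so that
\[
[\xi_{3-j},[\xi_j,\eta]_\infty]_\infty=\frac{2\alpha\Delta^2}{|l+jk|^2|p|^2}\,\big(\alpha\,n\times p+i\beta|p|^2n\big).
\]
The vector in parentheses is not zero. Thus \eqref{E:Jacobi} gives $\alpha=0$, and $\beta\ne0$.

\smallskip
{\bf Step 5. The spectral obstruction.}
Now \eqref{E:limit} equals $\beta\curl(\xi\times\eta)$, which is $-\beta$ times the bracket \eqref{E:bracket}. Fix $k$ and a basis $a,a'$ of $V_k$, and form $T_N,T_N'$ in $\s_N$ as in Lemma \ref{L:svect}(ii). For $l\in\Lambda$ with $|l|>2|k|$, they converge on $V_l$ to the scalars $-\beta^2(a\cdot l)^2$ and $-\beta^2(a'\cdot l)^2$. By Corollary \ref{C:curve} these pairs lie on an algebraic curve, and by Lemma \ref{L:svect}(ii) they do not. This contradiction proves the theorem.
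\end{proof}

\section{Examples}\label{S:Ex}

\subsection{Galerkin truncations}

Let $\mathcal K=-\mathcal K$ be a finite subset of $\Z^3\setminus\{0\}$. Let $W$ be the space of real fields with modes in $\mathcal K$, and $\mathcal P$ the $L^2$-orthogonal projector onto $W$. The truncated equation $\dot u=\frac12\mathcal PB(u,u)$ is the nonholonomic system obtained by constraining the velocity to lie in $W$. Up to the exchange of left and right, it is an LL system in the terminology of \cite{FGM}, with the linear almost Poisson structure defined by $\mathcal P[\cdot,\cdot]$.

\begin{corollary}\label{C:Galerkin}
Every Galerkin truncation preserves the Euclidean volume. There exists $N_0$ such that, if $\mathcal K$ contains all $k$ with $0<|k|\le N_0$, the truncation is not Hamiltonian near $u=0$ for any $\T^3$-invariant Poisson structure and any Hamiltonian, even after a time reparametrization with $f(0)\neq0$.
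\end{corollary}

\begin{proof}
The divergence of the truncated field is a translation-invariant linear function on $W$. It vanishes because $0\notin\mathcal K$. This is Lee's observation \cite{Lee}. If no $N_0$ existed, we would obtain a discretization with $G_N=\T^3$ and $W_{N,0}=0$ all of whose members are Hamiltonizable, contrary to Theorem \ref{T:Main}.
\end{proof}

\subsection{Schemes on periodic grids}

Consider a staggered grid with $N^3$ cells of side $h=2\pi/N$, with one normal velocity on each face and the usual discrete incompressibility condition. Here $G_N=(\Z/N\Z)^3$ and {\bf D1} holds with $c=3$. For fixed $k\ne0$ and large $N$, the weight space is
\[
\{a\in\C^3:a\cdot\tilde k=0\},\qquad \tilde k_j=\tfrac2h\sin\tfrac{k_jh}{2}.
\]
Orthogonal projection identifies it with $V_k$. Any consistent translation-invariant quadratic advection term satisfies {\bf D3}, whatever its order and stencil. By Theorem \ref{T:Main}, no choice of this term makes the scheme Hamiltonizable on arbitrarily fine grids.

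\subsection{Magnetized, stratified and compressible fluids}

These models have Lie--Poisson structures built on semidirect products of an algebra of vector fields with a space of advected quantities \cite{AK}. For an incompressible fluid on $\T^d$ with $d\ge3$, the trigonometric part of the product contains $\fa$. For a compressible fluid, or for shallow water, it contains the Witt algebra for every $d\geq1$. Theorem \ref{T:Algebra} shows that none of these algebras is approximable.

\subsection{The two-dimensional case}

For odd $N$, the sine bracket
\[
[e_k,e_l]=\frac{N}{2\pi}\sin\Big(\frac{2\pi}{N}(k_1l_2-k_2l_1)\Big)\,e_{k+l},\qquad k,l\in(\Z/N\Z)^2\setminus\{0\},
\]
with $e_0=0$, defines the algebra $\mathfrak{sl}_N$ of Zeitlin's model. It approximates the divergence-free fields on $\T^2$ with zero mean, and the model satisfies the planar versions of Definitions \ref{D:disc} and \ref{D:Ham}. Our obstruction vanishes here because each wave vector has a single polarization. Thus the hypotheses can be met in dimension two, and the restriction on the dimension in our theorems is sharp.

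\section{Conclusions and future work}

We have shown that the loss of the Jacobi identity in Eulerian discretizations of three-dimensional flow cannot be repaired by adjusting the coefficients, the bracket, the Hamiltonian or the time. The reduction to the zero section made the problem algebraic, and the second polarization of a Fourier mode supplied the obstruction.

The hypotheses indicate where a positive result could still be sought. We have required the Poisson structure to share the translation symmetry of the scheme, and we have not treated unstructured meshes or curved manifolds such as $S^3$. In Theorem \ref{T:Main} the unknowns at a fixed wave vector are those of the velocity. Particle methods such as \cite{GaMe} are Hamiltonian, but they also carry positions and are not covered. It would be interesting to know how many additional Eulerian unknowns per cell a Hamiltonian scheme needs, and to find an explicit value of $N_0$ in Corollary \ref{C:Galerkin}.

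\appendix

\section{Triad interactions}

A triad of modes describes a planar flow together with a passively advected normal velocity. This is classical, see e.g.\ \cite{Mof}. Fix a plane of wave vectors with unit normal $n$. For $k$ in this plane, we use on $V_k$ the coordinates
\[
\omega=i(k\times a)\cdot n,\qquad w=a\cdot n,\qquad\text{so that}\qquad a=wn-i\omega|k|^{-2}\,n\times k.
\]
If $l$ lies in the plane and is not collinear with $k$, then $\omega\ne0$ if and only if $a\cdot l\neq0$. In that case we call $w/\omega$ the {\em slope} of $a$. The conjugate $\bar a\in V_{-k}$ has coordinates $(\bar\omega,\bar w)$.

\begin{lemma}\label{L:coord}
For non-collinear $k,l$, and $a\in V_k$, $b\in V_l$, the coordinates of $B(a,b)$ are
\begin{equation}\label{E:coord}
\Delta\left(\Big(\frac1{|l|^2}-\frac1{|k|^2}\Big)\omega_a\omega_b,\ \ \frac{w_a\omega_b}{|l|^2}-\frac{\omega_aw_b}{|k|^2}\right),\qquad \Delta=n\cdot(k\times l).
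\end{equation}
In particular, $B(V_k,V_l)$ spans $V_{k+l}$ if the pair is admissible.
\end{lemma}

\begin{proof}
For flows independent of the normal coordinate, both $\theta=\omega$ and $\theta=w$ satisfy $\partial_t\theta=-u\cdot\nabla\theta$. The $\theta$-coordinate of $B(a,b)$ is therefore $-i(a\cdot l)\theta_b-i(b\cdot k)\theta_a$. Substituting $a\cdot l=-i\Delta\omega_a/|k|^2$ and $b\cdot k=i\Delta\omega_b/|l|^2$ gives \eqref{E:coord}.
\end{proof}

\begin{lemma}\label{L:bivector}
Let $k_1,k_2,k_3$ be a triad. For $k=\pm k_j$ let $\pi_k\in V_k\otimes V_{-k}$, with $\pi_{-k}$ equal to minus the transpose of $\pi_k$. Suppose that
\[
(L_u\otimes1)\pi_{k_2}+(1\otimes L_u)\pi_{-k_3}=0\qquad\text{for all }u\in V_{k_1},\quad L_u=B(u,\cdot),
\]
and that the same holds for all permutations of the triad and of its opposite. Then all the $\pi_k$ vanish.
\end{lemma}

\begin{proof}
Use \eqref{E:coord}, and denote components by upper indices. For $u=(0,1)$, the components $(w,\omega)$ and $(w,w)$ of the equation give the first two of the relations
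\[
\pi_{k_2}^{\omega\omega}=0,\qquad |k_2|^{-2}\pi_{k_2}^{\omega w}=-|k_3|^{-2}\pi_{k_3}^{\omega w},\qquad \pi_{k_2}^{ww}=-\pi_{k_3}^{ww}.
\]
The third is the component $(w,w)$ for $u=(1,0)$. Going once around the triad, we get $\pi_{k_j}^{\omega\omega}=\pi_{k_j}^{\omega w}=\pi_{k_j}^{ww}=0$. The opposite triad gives $\pi_{k_j}^{w\omega}=-\pi_{-k_j}^{\omega w}=0$.
\end{proof}

By \eqref{E:coord}, slopes combine according to the rule
\begin{equation}\label{E:slope}
(|p|^2-|q|^2)\,s_{p+q}=|p|^2s_p-|q|^2s_q.
\end{equation}

\begin{lemma}\label{L:slope}
Let $k,l$ be non-collinear. If complex numbers $s_{\pm k},s_l,s_{l\pm k}$ satisfy \eqref{E:slope} for the four pairs $(p,q)=(\pm k,l)$ and $(\mp k,l\pm k)$, then $s_k=s_{-k}=s_l$.
\end{lemma}

\begin{proof}
Write $s_{\pm k}=r\pm t$. Eliminating $s_{l\pm k}$ gives the two equations
\[
(|l|^2\pm k\cdot l)(s_l-r)=\pm(|k|^2\pm k\cdot l)\,t.
\]
Up to sign, the determinant of this system for $(s_l-r,t)$ is $2|k\times l|^2\neq0$.
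\end{proof}

We call linearly independent wave vectors $k_1,k_2,k_3$ a {\em spread basis} if the distance from $k_3$ to the plane of $k_1,k_2$ exceeds $|k_1|$ and $|k_2|$. Generation arguments of the following kind are familiar from the controllability of truncated fluid equations \cite{Ro}.

\begin{lemma}\label{L:generate}
Let $\Omega=-\Omega$ contain a spread basis and the sum of each of its admissible pairs. Then $\Omega$ contains $\Lambda\setminus\{0\}$, where $\Lambda$ is the lattice generated by the basis.
\end{lemma}

\begin{proof}
Let $\Lambda_j=jk_3+\Z k_1+\Z k_2$. For $j\neq0$, every element of $\Lambda_j$ forms an admissible pair with $\pm k_1$ and with $\pm k_2$. So $\Lambda_j\subset\Omega$ as soon as $\Omega$ meets $\Lambda_j$. This gives $\Lambda_{\pm1}\subset\Omega$. For $j\geq1$ there are admissible pairs in $\Lambda_j\times\Lambda_1$, so by induction and symmetry $\Lambda_j\subset\Omega$ for all $j\ne0$. Finally, any $m\in\Lambda_0\setminus\{0\}$ is the sum of the admissible pair $l+m,-l$, where $l\in\Lambda_1$ is chosen with $|l+m|\ne|l|$.
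\end{proof}

\begin{lemma}\label{L:subspace}
Let $U_k\subset V_k$, $k\neq0$, be subspaces with $U_{-k}=\overline{U_k}$, and with $B(U_k,U_l)\subset U_{k+l}$ whenever $k+l\ne0$. Suppose that every scalene triad contains a $k$ with $U_k\neq0$. Then there is a lattice $\Lambda$, generated by a spread basis, such that $U_k=V_k$ for all $k\in\Lambda\setminus\{0\}$.
\end{lemma}

\begin{proof}
Call a set of wave vectors {\em thin} if a non-zero polynomial vanishes on it. A thin set misses some scalene triad, so $\Sigma=\{k:U_k\ne0\}$ is not thin.

Suppose that $k,l$ are non-collinear, that $|k|$ differs from $|l|$ and $|l\pm k|$, and that
\[
a\in U_k,\qquad U_l=\C b,\qquad a\cdot l\ne0,\qquad b\cdot k\neq0.
\]
By \eqref{E:coord}, the vectors $B(\bar a,B(a,b))$ and $B(a,B(\bar a,b))$ are non-zero multiples of $b$. Lemma \ref{L:slope} then shows:
\begin{equation}\label{E:real}
\text{in the plane of $k$ and $l$, the slopes of $a$ and $b$ are real and equal.}
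\end{equation}

Call $0\neq a\in V_k$ {\em circular} if $a\cdot a=0$, that is, if it is an eigenvector of $\curl$. In every plane through $k$, a circular vector has $\omega\neq0$ and slope $\pm1/|k|$. For any $a$, the condition $\operatorname{Im}(w\bar\omega)=0$ means that $\operatorname{Re}\big((a\cdot n)(\bar a\cdot(n\times k))\big)=0$. This holds for all $n\perp k$ only if the real and imaginary parts of $a$ are orthogonal and of equal length, which means that $a$ is circular. Hence a non-circular $a$ has $\omega\neq0$ and a non-real slope in the plane of $k$ and $l$, for all $l$ outside a thin set.

Let $\Sigma'$ be the set of $k$ for which $U_k$ contains a non-circular vector. For $k\in\Sigma\setminus\Sigma'$ the space $U_k$ is a circular line. If $\Sigma\setminus\Sigma'$ were not thin, we could choose $k,l$ in it to which \eqref{E:real} applies, and would get $|k|=|l|$, a contradiction. So $\Sigma'$ is not thin, and there are non-circular vectors $a\in U_k$ and $a'\in U_{k'}$ with $k,k'$ non-collinear.

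Let $l\in\Sigma$ lie outside the plane of $k,k'$ and outside the thin sets just described for $(k,a)$ and $(k',a')$, including those where the conditions on lengths fail. If $U_l=\C b$, then $b\cdot k\ne0$ or $b\cdot k'\ne0$, and \eqref{E:real} gives a contradiction. Thus $U_l=V_l$.

The set $\Omega=\{l:U_l=V_l\}$ is therefore not thin. The wave vectors within a bounded distance of a lattice plane form a thin set, so $\Omega$ contains a spread basis. Lemmas \ref{L:coord} and \ref{L:generate} finish the proof.
\end{proof}

For a set $S=-S$ of non-zero wave vectors, let $\mathcal Q(S)$ be the space of families of bilinear forms $q_k$ on $V_k\times V_{-k}$, $k\in S$, such that $q_{-k}$ is the transpose of $q_k$ and
\begin{equation}\label{E:quadratic}
\sum_{\text{cyclic}}q_{k_1}\big(u_1,B(u_2,u_3)\big)=0,\qquad u_j\in V_{k_j},
\end{equation}
for every triad in $S$. The energy $u\cdot u'$ and the helicity $(\curl u)\cdot u'$ are solutions \cite{Kr}. It is well known that they are the only such quadratic invariants of \eqref{E:Euler}. We need this fact on finite sets.

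\begin{lemma}\label{L:quadratic}
Let $\Lambda$ be generated by a spread basis. There are finite symmetric sets $S_1\subset S_2\subset\cdots$, containing the basis and with union $\Lambda\setminus\{0\}$, such that each $\mathcal Q(S_j)$ is spanned by the energy and the helicity.
\end{lemma}

\begin{proof}
First let $q\in\mathcal Q(\Lambda\setminus\{0\})$. In the coordinates of a fixed plane write
\[
q_k(u,u')=r_k\,\omega\omega'+s_k\,\omega w'+s_{-k}\,w\omega'+t_k\,ww'.
\]
The coefficient of $\omega_1w_2w_3$ in \eqref{E:quadratic} gives $t_{k_2}=t_{k_3}$. The coefficient of $w_1\omega_2\omega_3$ gives \eqref{E:slope} for $(p,q)=(k_2,k_3)$. By Lemma \ref{L:slope}, $s_k=s_{-k}=s_l$ for all non-collinear $k,l$ in the plane.

The equality $s_k=s_{-k}$ says that $q_k(n\times k,n)+q_k(n,n\times k)=0$. It holds for infinitely many directions $n\perp k$, so the symmetric part of $q_k$ is a multiple of the dot product. Thus
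\[
q_k(u,u')=c_k\,u\cdot u'+d_k\,(\curl u)\cdot u'.
\]
In any plane through $k$ we have $t_k=c_k$ and $s_k=d_k$. Hence $c_k$ and $d_k$ do not depend on $k$.

Now let $S_0$ consist of the basis and its opposite. Obtain $S_{j+1}$ from $S_j$ by adding the sums of all admissible pairs. By Lemma \ref{L:generate} these sets exhaust $\Lambda\setminus\{0\}$. For an admissible pair, \eqref{E:quadratic} and Lemma \ref{L:coord} determine $q_{k+l}$ from $q_k$ and $q_l$. So restriction to $S_0$ embeds the spaces $\mathcal Q(S_j)$ as a decreasing sequence of subspaces of a finite-dimensional space. The sequence stabilizes, and an element of its intersection extends to a solution on $\Lambda\setminus\{0\}$. Discarding finitely many $S_j$ proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM} R.~Abramov, G.~Kova\v{c}i\v{c}, A.~Majda, Hamiltonian structure and statistically relevant conserved quantities for the truncated Burgers--Hopf equation, Comm. Pure Appl. Math. 56 (2003).

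\bibitem{AK} V.~I.~Arnold, B.~Khesin, {\it Topological Methods in Hydrodynamics}, Springer, 1998.

\bibitem{BG} P.~Balseiro, L.~C.~Garc\'{\i}a-Naranjo, Gauge transformations, twisted Poisson brackets and Hamiltonization of nonholonomic systems, Arch. Ration. Mech. Anal. 205 (2012).

\bibitem{BBM} I.~Bizyaev, A.~Borisov, I.~Mamaev, The Hojman construction and Hamiltonization of nonholonomic systems, SIGMA 12 (2016).

\bibitem{BHSS} M.~Bordemann, J.~Hoppe, P.~Schaller, M.~Schlichenmaier, $gl(\infty)$ and geometric quantization, Comm. Math. Phys. 138 (1991).

\bibitem{EK} A.~Elduque, M.~Kochetov, {\it Gradings on Simple Lie Algebras}, Amer. Math. Soc., 2013.

\bibitem{FFZ} D.~Fairlie, P.~Fletcher, C.~Zachos, Trigonometric structure constants for new infinite-dimensional algebras, Phys. Lett. B 218 (1989).

\bibitem{FGM} Yu.~N.~Fedorov, L.~C.~Garc\'{\i}a-Naranjo, J.~C.~Marrero, Unimodularity and preservation of volumes in nonholonomic mechanics, J. Nonlinear Sci. 25 (2015), arXiv:1304.1788.

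\bibitem{GaMe} T.~Gallou\"et, Q.~M\'erigot, A Lagrangian scheme \`a la Brenier for the incompressible Euler equations, Found. Comput. Math. 18 (2018).

\bibitem{GM} L.~C.~Garc\'{\i}a-Naranjo, J.~Montaldi, Gauge momenta as Casimir functions of nonholonomic systems, Arch. Ration. Mech. Anal. 228 (2018).

\bibitem{Ho} J.~Hoppe, Diffeomorphism groups, quantization, and $SU(\infty)$, Internat. J. Modern Phys. A 4 (1989).

\bibitem{Ja} N.~Jacobson, {\it Lie Algebras}, Interscience, 1962.

\bibitem{Kr} R.~H.~Kraichnan, Helical turbulence and absolute equilibrium, J. Fluid Mech. 59 (1973).

\bibitem{LR} P.~Lecomte, C.~Roger, Rigidit\'e de l'alg\`ebre de Lie des champs de vecteurs unimodulaires, J. Differential Geom. 44 (1996).

\bibitem{Lee} T.~D.~Lee, On some statistical properties of hydrodynamical and magneto-hydrodynamical fields, Quart. Appl. Math. 10 (1952).

\bibitem{McL} R.~McLachlan, Explicit Lie--Poisson integration and the Euler equations, Phys. Rev. Lett. 71 (1993).

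\bibitem{MP} K.~Modin, S.~C.~Preston, Zeitlin's model for axisymmetric 3D Euler equations, Nonlinearity 38 (2025).

\bibitem{MV} K.~Modin, M.~Viviani, A Casimir preserving scheme for long-time simulation of spherical ideal hydrodynamics, J. Fluid Mech. 884 (2020).

\bibitem{Mof} H.~K.~Moffatt, Note on the triad interactions of homogeneous turbulence, J. Fluid Mech. 741 (2014).

\bibitem{Mo} P.~J.~Morrison, Structure and structure-preserving algorithms for plasma physics, Phys. Plasmas 24 (2017).

\bibitem{NB} P.~N\'evir, R.~Blender, A Nambu representation of incompressible hydrodynamics using helicity and enstrophy, J. Phys. A 26 (1993).

\bibitem{Pa} D.~Pavlov, P.~Mullen, Y.~Tong, E.~Kanso, J.~E.~Marsden, M.~Desbrun, Structure-preserving discretization of incompressible fluids, Phys. D 240 (2011).

\bibitem{Ro} M.~Romito, Ergodicity of the finite dimensional approximation of the 3D Navier--Stokes equations forced by a degenerate noise, J. Stat. Phys. 114 (2004).

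\bibitem{We} A.~Weinstein, The local structure of Poisson manifolds, J. Differential Geom. 18 (1983).

\bibitem{Ze} V.~Zeitlin, Finite-mode analogs of 2D ideal hydrodynamics: coadjoint orbits and local canonical structure, Phys. D 49 (1991).

\end{thebibliography}

\end{document}
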